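# Negative Control Adjustment Without Known Negative Controls: Exact Inference and Oracle Efficiency in Randomized Trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adjusting for a negative control outcome (NCO), a post-randomization variable that treatment does not affect, can sharpen a randomized trial, but the analyst must know which variables qualify. We show that one-sided inference does not require this knowledge. Suppose only that treatment cannot lower any of $L$ candidate adjustment variables. We construct a randomization test that adjusts for all of them and is valid at every sample size, however many are affected. If a randomly placed fraction $q$ happens to be unaffected, with $\log(2/q)=o(\sqrt{\log L})$, the test asymptotically matches an oracle who adjusts for the average untreated value of all $L$ candidates. The comparison rests on a finite-sample bound that allows arbitrary dependence among candidates and effects too small to detect. Under a monotone regression condition, a companion lower confidence limit for the average treatment effect attains the efficiency bound of a trial that measures the latent prognostic variable. The condition on $q$ cannot be relaxed for monotone tests, and no valid test can guarantee a gain once $\log(1/q)$ is of larger order than $(\log L)^{3/4}$.

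## 1 Background

Early-phase vaccine trials enroll few participants but measure many immune responses on each. Responses to antigens outside the vaccine can reflect maternal antibody, immune function and assay variation, which also drive the primary outcome. Ashby et al. [1] showed that such a response can be treated as a baseline covariate if it is an NCO, so that the usual precision gains [2,3] apply. In infant HIV vaccine trials they obtained variance reductions of up to about 30%. The approach has since been extended to event times [4].

Its weakness is the NCO assumption. If vaccination affects the auxiliary outcome, adjustment introduces bias [5]. Pretests, proposed in [1] and for online experiments in [6], cannot close the gap. An effect of about one standard error on the auxiliary outcome is hard to detect, yet it can move the adjusted estimate by a comparable amount. The practical question is whether a trial can benefit from a panel of plausible controls when none can be certified.

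Several lines of work address parts of this question. Wang et al. [7] obtain oracle inference in a linear factor model when negative controls are known or effects are sufficiently sparse. Ketz and McCloskey [8] shorten confidence intervals using a fixed number of sign restrictions, with gains when the selected restrictions nearly bind. Closest to this paper, Carpentier et al. [9] estimate a common location from $L$ Gaussian observations, of which all but a fraction $q$ are stochastically increased. They obtain the minimax rate $\log(1/q)/\sqrt{\log L}$ for $q\le 1/2$. Their results, and the two-sided results of Kotekal and Gao [10], concern independent noise around a single common factor. Immune panels need not have that structure.

This paper contributes (1) an adjusted randomization test that is valid in finite samples under a sign restriction alone, (2) a finite-sample comparison with an oracle that holds under arbitrary dependence, (3) an efficient lower confidence limit for the average treatment effect (ATE), and (4) limits on how few valid controls can suffice. The validity argument combines the bounded-null method of Caughey et al. [11] with a screening correction in the style of [12,13]. The main new step applies the Gaussian-channel form of stochastic localization [14,15] to the *labels* of the candidates. It groups them so that the most favorable member of a group tracks the group average, whatever the dependence.

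## 2 Methods

### 2.1 Potential Outcomes Framework

Participant $i=1,\dots,n$ has baseline covariates $X_i$, primary potential outcomes $Y_i(0),Y_i(1)$, and auxiliary potential outcomes $N_i(0),N_i(1)\in\mathbb R^K$. These are fixed until Section 2.4.

**Assumption 1**: Consistency and complete randomization. The assignment $A\in\{0,1\}^n$ is uniform among vectors with $n_1$ ones. We observe $Y_i=Y_i(A_i)$ and $N_i=N_i(A_i)$.

Write $n_0=n-n_1$ and $\pi=n_1/n\in(0,1)$.

**Assumption 2**: Known direction. $N_{ik}(1)\ge N_{ik}(0)$ for all $i,k$.

This replaces the NCO assumption $N(1)=N(0)$. It permits cross-reactive boosting of any size on every outcome. Outcomes that treatment can only lower are first multiplied by $-1$. Some restriction is necessary. If the panel were unrestricted, it could be simulated from $(A,Y)$ under any given alternative, and so could not raise the power envelope.

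The analyst converts the panel into $L\ge2$ *scores*
$$G_{ij}(a)=g_j(X_i,N_i(a))\in[0,1],\qquad j\in[L]=\{1,\dots,L\},$$
where each $g_j$ is nondecreasing in $N$. A score may be a single rescaled outcome, or a monotone machine learning prediction of $Y$ from a small group of outcomes. The $g_j$ are fixed before the analysis. They may be fit to historical data or to randomly held-out controls, since the remaining trial is completely randomized given the held-out set.

Let $G_j$ denote the observed vector of score $j$. Call the score *valid* if $G_{ij}(1)=G_{ij}(0)$ for all $i$. Our benchmark adjusts for
$$\bar G_i(0)=L^{-1}\sum_j G_{ij}(0),$$
which is not observed for treated participants.

**Assumption 3** (used only for power): Scattered validity. With the untreated scores and the analyst's choices fixed, a set $V$ contains each $j$ independently with probability $q$, and the scores in $V$ are valid. The effects on all other scores may depend on $V$.

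Thus the power results hold for most placements of the valid scores. They cannot hold for all placements, because the valid scores might be exactly the uninformative ones.

### 2.2 Adjusted Randomization Tests

For an assignment $a$ and a vector $y$, define
$$d_a(y)=n^{-1/2}\sum_i(a_i-\pi)y_i .$$
This is $\sqrt n\,\pi(1-\pi)$ times the difference in means. Let $Z_j(a)=d_a(G_j)$.

The analyst supplies an integer $m\ge\sqrt{\log_2L}$ and a working covariance matrix $\Gamma$ for the untreated scores, with $\Gamma_{jj}\le1/4$. Choose vectors $v_j\in\mathbb R^L$ with $\langle v_j,v_k\rangle=\Gamma_{jk}$, and put $s=\tfrac12\log L$. A random *cell* of labels is generated as follows.

1. Draw $J$ uniformly from $[L]$. Form the noisy fingerprint $F=\sqrt s\,v_J+\zeta$, with $\zeta$ an independent standard normal vector.
2. Independently draw $k$ uniformly from $\{m+1,\dots,2m\}$, and set $\ell=2^k$.
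3. Draw $J_1,\dots,J_\ell$ independently from $P(J=j\mid F)\propto\exp\{\sqrt s\langle F,v_j\rangle-s\Gamma_{jj}/2\}$.

Put $b=\sqrt{\log(2L)}$. For $z\in\mathbb R^L$ and $W\subseteq[L]$, define
$$\Psi(z;W)=E_{\rm cell}\big[\,b\wedge\min\{z_{J_r}:r\le\ell,\ J_r\in W\}\big],\qquad \min\emptyset=+\infty .$$
This function is nondecreasing in $z$, nonincreasing in $W$, and 1-Lipschitz in the maximum norm.

We test the bounded null hypothesis
$$H_c:\ Y_i(1)-Y_i(0)\le c\quad\text{for all }i .$$
Discard the grossly affected scores by setting $\hat W=\{j:Z_j(A)\le3b\}$. Then compute
$$T_c(a)=d_a(Y-cA)-\Psi\{Z(a);\hat W\},\qquad p(c)=\frac1{2L}+P_a\{T_c(a)\ge T_c(A)\}.$$
Here $P_a$ rerandomizes $a$ while the observed data and $\hat W$ stay fixed. In words, the test adjusts within each cell for the score most favorable to the vaccine, averages over cells, and calibrates by permutation.

**Proposition 1.** *Under Assumptions 1 and 2 and $H_c$, we have $P\{p(c)\le\alpha\}\le\alpha$ for all $n$, $L$ and $\alpha$. This holds for any distribution of cells chosen independently of the assignment.*

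Validity therefore survives a misspecified $\Gamma$, poor working models, Monte Carlo sampling of cells, and a panel with no valid member. Inverting the test gives a lower confidence limit for the largest individual effect, which is the ATE when effects are constant. All proofs are in the Appendix.

### 2.3 Oracle Power Under Arbitrary Dependence

The oracle uses the statistic $R_c(a)=d_a\{Y-cA-\bar G(0)\}$. Its p-value with margin $t$ is
$$p^\circ(c,t)=P_a\{R_c(a)\ge R_c(A)-t\}.$$
Let $S$ be the covariance matrix of the untreated scores among participants, with divisor $n$. Put $\rho=\max_{j,k}|\Gamma_{jk}-S_{jk}|$ and
$$\eta_0=\sqrt{\frac m{\log L}}+\frac{\log(2/q)}{\sqrt m}+\sqrt\rho,\qquad \eta=\eta_0+\Big(\frac{m\sqrt{n\log L}}{n_0}\Big)^{1/2}.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. Under Assumptions 1–3, for every $t\in(0,1]$, with probability at least $1-C\eta/t$ over $V$ and $A$,*
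$$p(c)\le p^\circ(c,t)+C\eta/t\qquad\text{for all }c\in\mathbb R .$$

The theorem places no condition on the primary outcome, the dependence among scores, or the sizes of the violations. The panel may be much larger than the trial. Only the entries of $S$ need to be estimated well, which takes a control sample of size large relative to $\log L$.

Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Corollary 1.** *Suppose Assumptions 1–3 hold along a sequence of trials with $\pi$ fixed, $\rho\to0$, $(\log L)^3=o(n)$, and*
$$\log(2/q)=o\big(\sqrt{\log L}\big).\tag{1}$$
*Take $m=\lceil\log_2(2/q)\sqrt{\log_2L}\rceil$. Suppose $Y_i(1)-Y_i(0)=h/\sqrt n$, and that the residuals $Y_i(0)-\bar G_i(0)$ are bounded with variance tending to $\sigma_r^2>0$. Then*
$$\liminf P\{p(0)\le\alpha\}\ \ge\ \Phi\big(h\sqrt{\pi(1-\pi)}/\sigma_r-z_\alpha\big).$$

The right side is the oracle's limiting power. It is reached when 99% of the panel is affected, and even when the valid fraction tends to zero. By convexity, the oracle's residual variance is at most the average residual variance of the individual scores. In this sense the unlabeled panel is worth at least as much as a typical certified control.

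Knowledge of $q$ is not essential. The single choice $m=\lceil\sqrt{\log_2L}\rceil$ gives $\eta\to0$ under these conditions whenever $\log(2/q)=o\{(\log L)^{1/4}\}$.

### 2.4 Inference on the Population Average Treatment Effect

Now let participants be i.i.d. draws with $Y(0),Y(1)\in[0,1]$ and arbitrary effect heterogeneity. Let $S$ be the population covariance of the untreated scores. Define the multiplier contrast
$$d^*(y)=n^{-1/2}\sum_i\zeta_i(A_i-\pi)(y_i-\bar y_{A_i}),$$
where the $\zeta_i$ are independent standard normal variables and $\bar y_a$ is the mean in arm $a$. Let $\hat k$ be the $1-\alpha$ quantile, given the data, of $d^*(Y)-\Psi\{(d^*(G_j))_j;\hat W\}$. Set
$$\hat\tau_\alpha=\frac{d_A(Y)-\Psi\{Z(A);\hat W\}-\hat k-1/\log n}{\sqrt n\,\pi(1-\pi)} .$$

**Theorem 2.** *Let $\pi$ be fixed, $L\to\infty$ and $L\le n^{1/10}$.*

*(a) Uniformly over laws satisfying Assumptions 1 and 2, $P(\hat\tau_\alpha>\mathrm{ATE})\le\alpha+o(1)$.*

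*(b) Suppose also that Assumption 3 holds and $\eta_0\to0$. Let $\hat\tau^\circ$ be the difference in means of $Y-\bar G(0)$. Then*
$$\hat\tau_\alpha\ge\hat\tau^\circ-z_\alpha\sigma/\sqrt n-o_P(n^{-1/2}),\qquad \sigma^2=\frac{\operatorname{Var}\{Y(1)-\bar G(0)\}}{\pi}+\frac{\operatorname{Var}\{Y(0)-\bar G(0)\}}{1-\pi}.$$

Corollary 1 of [1] matches an oracle who observes the latent variable $U$. It assumes an NCO that is known to be valid and is a perfect surrogate for $U$. The next result reaches that benchmark with noisy outcomes of unknown validity.

**Corollary 2.** *Let $\pi$ and the law of $(U,Y(0),Y(1))$ be fixed, and let $K\to\infty$ at any rate. In addition to Assumptions 1 and 2, suppose that:*

1. *the auxiliary outcomes lie in $[0,1]$, and $K^{-1}\sum_kN_k(0)\to U$ in mean square;*
2. *$E\{Y(a)\mid U,N(0)\}=\theta(U)+a\tau$, with $\theta$ unknown and nondecreasing;*
3. *each auxiliary outcome is unaffected, independently as in Assumption 3, with a fixed probability $q_0>0$;*
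4. *an independent control sample of size $n'$ is available, with $n'/\log n\to\infty$.*

*Then the scores and $\Gamma$ can be chosen from the data so that Theorem 2 holds with*
$$\sigma^2\to_P\ \frac{E\operatorname{Var}\{Y(1)\mid U\}}\pi+\frac{E\operatorname{Var}\{Y(0)\mid U\}}{1-\pi}.$$
*This is the semiparametric efficiency bound [2] for a trial that measures $U$ and $N(0)$ at baseline.*

### 2.5 How Many Valid Controls Are Needed?

Consider the Gaussian model
$$Y_i(a)=\gamma_0+U_i+\sigma\epsilon_i+a\tau,\qquad N_{ij}(a)=\gamma_j+U_i+\epsilon_{ij}+a\delta_j,\qquad j\in[L].$$
All $U_i,\epsilon_i,\epsilon_{ij}$ are independent standard normal, $\sigma>0$ is known, and the intercepts are unknown. Call a test *valid* if it has level $\alpha$ whenever $\tau=0$ and all $\delta_j\ge0$. Call it *monotone* if raising a treated participant's auxiliary outcome never increases its rejection probability.

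Put $\nu=(1/n_1+1/n_0)^{1/2}$ and $\tau=h\nu$, with $h>0$ and $\pi$ fixed. The unadjusted test has power $\beta_0=\Phi(h/\sqrt{1+\sigma^2}-z_\alpha)$. Let $L\to\infty$, and average power over $V$.

**Proposition 2.** *(a) If $\log(1/q)/\sqrt{\log L}\to\infty$, there are effects satisfying Assumptions 2 and 3 under which every valid monotone test has power at most $\beta_0+o(1)$.*

*(b) If $\log(1/q)/(\log L)^{3/4}\to\infty$, the same is true of every valid test.*

*(c) Under (1), some valid monotone test has power at least $\Phi(h/\sigma-z_\alpha)-o(1)$ for all such effects.*

Parts (a) and (b) adapt the contamination and moment-matching arguments of [9] to testing. Together with Theorem 1, they show that the $\sqrt{\log L}$ threshold that limits monotone tests under conditional independence remains attainable under any dependence.

## 3 Numerical Illustration

The bound in Theorem 1 decreases slowly and is not numerically informative at realistic $L$. A simple case suggests that the underlying device can still be useful.

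Take the model of Section 2.5 with $L=100$, $\sigma=0.5$, and auxiliary noise of standard deviation $0.5$. Use one cell containing all outcomes, with no truncation or screening. The statistic is then the difference in means of $Y$ minus the smallest auxiliary difference in means. Calibrate it at $\delta=0$, and suppose that affected outcomes never attain the minimum, which is least favorable.

The table gives the relative sample size for 80% power at one-sided level 5%. The three unlabeled-panel rows are normal approximations based on the moments of Gaussian maxima [16], not simulations.

| Analysis | Relative sample size |
|---|---|
| Unadjusted | 1.00 |
| Unlabeled panel, 20 of 100 valid | 0.37 |
| One certified NCO | 0.36 |
| Unlabeled panel, 50 of 100 valid | 0.29 |
| Unlabeled panel, 100 of 100 valid | 0.24 |
| Oracle observing $U$ | 0.20 |

## 4 Discussion

A trial does not need to identify a negative control in order to benefit from one. Knowing the direction of possible violations is enough for validity. A large panel with scattered unaffected members is then enough for oracle precision. For study design, this supports measuring broad panels of auxiliary responses and recording, for each, the direction in which vaccination could move it.

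The results have limits. The gain is one-sided and comes from monotone scores, so an efficient upper limit needs scores that treatment can only lower. Assumption 2 excludes responses that could be either boosted or blunted. If every candidate is slightly affected, the test stays valid but can be less powerful than the unadjusted test. Splitting the level between the two, as in [8], limits this loss.

Two questions remain open. We have not determined the best rate in Theorem 1. We also do not know whether non-monotone tests can cover the range between $(\log L)^{1/2}$ and $(\log L)^{3/4}$ under arbitrary dependence.

## References

1. Ashby E, Zhang B, Fouda GG, Fong Y, Janes H. Negative control outcome adjustment in early-phase randomized trials. arXiv:2410.08078.
2. Tsiatis AA, Davidian M, Zhang M, Lu X. Covariate adjustment for two-sample treatment comparisons in randomized clinical trials. *Stat Med.* 2008;27:4658–4677.
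3. Lin W. Agnostic notes on regression adjustments to experimental data. *Ann Appl Stat.* 2013;7:295–318.
4. Ashby E, Zhang Z, Garcia TP, Ye T, Janes H, Zhang B. Improving the efficiency of infectious disease prevention trials using negative control outcome event times. arXiv:2608.05261.
5. Rosenbaum PR. The consequences of adjustment for a concomitant variable that has been affected by the treatment. *J R Stat Soc A.* 1984;147:656–666.
6. Lin Z, Crespo P. Variance reduction combining pre-experiment and in-experiment data. arXiv:2410.09027.
7. Wang J, Zhao Q, Hastie T, Owen AB. Confounder adjustment in multiple hypothesis testing. *Ann Stat.* 2017;45:1863–1894.
8. Ketz P, McCloskey A. Short and simple confidence intervals when the directions of some effects are known. arXiv:2109.08222.
9. Carpentier A, Delattre S, Roquain E, Verzelen N. Estimating minimum effect with outlier selection. *Ann Stat.* 2021;49:272–294.
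10. Kotekal S, Gao C. Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
11. Caughey D, Dafoe A, Li X, Miratrix L. Randomisation inference beyond the sharp null. *J R Stat Soc B.* 2023;85:1471–1491.
12. Berger RL, Boos DD. P values maximized over a confidence set for the nuisance parameter. *J Am Stat Assoc.* 1994;89:1012–1016.
13. Romano JP, Shaikh AM, Wolf M. A practical two-step method for testing moment inequalities. *Econometrica.* 2014;82:1979–2002.
14. Eldan R. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab Theory Relat Fields.* 2020;176:737–755.
15. El Alaoui A, Montanari A. An information-theoretic view of stochastic localization. arXiv:2109.00709.
16. Tippett LHC. On the extreme individuals and the range of samples taken from a normal population. *Biometrika.* 1925;17:364–387.
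17. Joag-Dev K, Proschan F. Negative association of random variables with applications. *Ann Stat.* 1983;11:286–295.
18. Diaconis P, Shahshahani M. Time to reach stationarity in the Bernoulli–Laplace diffusion model. *SIAM J Math Anal.* 1987;18:208–218.
19. Pollard D. *A User's Guide to Measure Theoretic Probability.* Cambridge University Press; 2002. Chapter 10.
20. Powers RT, Størmer E. Free states of the canonical anticommutation relations. *Commun Math Phys.* 1970;16:1–33.

## Appendix A: Background on Concentration

Throughout, $C$ is an absolute constant that may change between lines. We repeatedly use the following bound. If $\xi_1,\dots,\xi_\ell$ are centered and sub-Gaussian with variance proxy $v$, then under any dependence
$$E\max_r\xi_r\le\sqrt{2v\log\ell},\qquad E\max_r|\xi_r|\le\sqrt{2v\log(2\ell)}.\tag{A1}$$

Call a random vector $e\in\mathbb R^L$ *$S$-regular* if it has two properties.

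- Each coordinate is centered and sub-Gaussian with proxy $1/4$.
- $\operatorname{Var}f(e)\le E\{u(e)^\top Su(e)\}$ for every convex Lipschitz $f$ and measurable subgradient $u$.

The first property gives
$$P(\|e\|_\infty>b)\le2Le^{-2b^2}=1/(2L).\tag{A2}$$
By the Gaussian Poincaré inequality, a centered Gaussian vector with covariance $\preceq S$ and variances at most $1/4$ is $S$-regular. The next lemma collects the standard analogues for complete randomization.

**Lemma 1.** *Let $a$ be completely randomized. For $y\in[0,1]^n$ with mean $\bar y$, the contrast $d_a(y)$ is centered and sub-Gaussian with proxy $\bar y/4$. The vector $e(a)=(d_a\{G_j(0)\})_j$ is $S$-regular.*

**Proof.** The $a_i$ are negatively associated [17]. In particular, $E\prod f_i(a_i)\le\prod Ef_i(a_i)$ for nonnegative functions that are monotone in the same direction. Hoeffding's lemma then gives
$$Ee^{\lambda d_a(y)}\le\exp\Big\{\lambda^2\sum y_i^2/(8n)\Big\}\le e^{\lambda^2\bar y/8}.$$

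Let $a^{ik}$ swap the assignments of $i$ and $k$. The chain that makes each treated–control swap at unit rate has spectral gap $n$ [18]. That is, for every function $\phi$,
$$\operatorname{Var}\phi(a)\le\frac1nE\sum_{a_i=1,\,a_k=0}\{\phi(a)-\phi(a^{ik})\}_+^2 .$$
Take $\phi(a)=f\{e(a)\}$ and $x_i=\sum_ju_jG_{ij}(0)$, where $u=u\{e(a)\}$. Convexity gives $\phi(a)-\phi(a^{ik})\le n^{-1/2}(x_i-x_k)$. Finally, $\sum_{i<k}(x_i-x_k)^2=n^2u^\top Su$. ∎

## Appendix B: The Tracking Lemma

Let $\Psi_0(z)=E_{\rm cell}\min_{r\le\ell}z_{J_r}$, and let $\bar z$ be the average coordinate of $z$.

**Lemma 2.** *Let $e$ be $S$-regular. Let $V$ be independent of $e$ and contain each label independently with probability $q$. Put $\mu=E\{\Psi_0(e)-\bar e\}$. For $t\in(0,1]$, and for both $W=[L]$ and $W=V$,*
$$P\{|\Psi(e;W)-\bar e-\mu|>t\}\le C\eta_0/t .$$

**Proof.** Put $w=\lceil\log_2(2/q)\rceil$. We may assume $m\le(\log_2L)/16$ and $w\le m/2$. Otherwise $\eta_0$ exceeds an absolute positive constant and the claim is trivial. In particular, $\ell\le L^{1/8}$.

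*Step 1: the cell minimum follows the average.* Fix $z$, and let $r^*$ be the first index attaining $\min_rz_{J_r}$. The function $z\mapsto\bar z-\Psi_0(z)$ is convex. Since $J_1$ is uniform, it has the subgradient
$$u_j=P(J_1=j)-P(J_{r^*}=j),\qquad\|u\|_1\le2 .$$
Each pair $(J_r,F)$ has the law of $(J,F)$, even given $\ell$. Hence, for any fixed unit vector $x$, each variable $\xi_r=\langle x,F-\sqrt s\,v_{J_r}\rangle$ is standard normal. By (A1),
$$\sqrt s\,\Big\langle x,\sum_ju_jv_j\Big\rangle=E(\xi_{r^*}-\xi_1)\le E\max_r\xi_r\le\sqrt{4m\log2}.$$
Maximizing over $x$ gives $u^\top\Gamma u\le8m/\log_2L$. Therefore $u^\top Su\le8m/\log_2L+4\rho$ for every $z$. Regularity yields
$$E|\Psi_0(e)-\bar e-\mu|\le C\eta_0.\tag{B1}$$

*Step 2: labels in a cell rarely repeat.* Let $f_j$ be the density of $N(\sqrt s\,v_j,I)$, and let $\bar f=L^{-1}\sum_jf_j$. Convexity gives $1/\bar f\le L^{-1}\sum_k1/f_k$. Since $\|v_j-v_k\|\le1$,
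$$P(J_1=J_2)=\frac1{L^2}\sum_j\int\frac{f_j^2}{\bar f}\le\frac1{L^3}\sum_{j,k}e^{s\|v_j-v_k\|^2}\le\frac{e^s}L=L^{-1/2}.$$
A cell thus contains a repeated label with probability at most $L^{-1/4}$.

*Step 3: deleting invalid labels changes little.* Let $\tilde e$ be $e$ clipped to $[-b,b]$ in each coordinate. Define
$$M(k)=-E\min_{r\le2^k}\tilde e_{J_r}.$$
Then $|M(k)|\le b$, and $|M(k)|\le C\sqrt{k+1}$ by (A1). Also $E\Psi_0(\tilde e)=-m^{-1}\sum_{k=m+1}^{2m}M(k)$.

Given distinct labels, the indicators $1\{J_r\in V\}$ are independent Bernoulli$(q)$ variables. Replacing them by coins independent of everything else therefore changes $E\Psi(\tilde e;V)$ by at most $2bL^{-1/4}$.

Among $2^k$ coins, the expected number of successes is at least $2\cdot2^{k-w}$. By Chernoff's bound, at least $2^{k-w}$ succeed except with probability at most $\exp(-2^{m/2}/4)$. In that case the first $2^{k-w}$ retained labels are distributed as a cell of size $2^{k-w}$. It follows that
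$$E\{\Psi(\tilde e;V)-\Psi_0(\tilde e)\}\le\frac1m\sum_{k=m+1}^{2m}\{M(k)-M(k-w)\}+2b\big(L^{-1/4}+e^{-2^{m/2}/4}\big).$$
The sum telescopes to $2w$ terms, each at most $C\sqrt m$ in absolute value. Because $b\le Cm$, the last term is at most $C(\log L)^{-1/2}+Cm^{-1/2}$. Hence
$$E\{\Psi(\tilde e;V)-\Psi_0(\tilde e)\}\le C\eta_0,\tag{B2}$$
and the quantity in braces is nonnegative.

On $\{\|e\|_\infty\le b\}$ we have $\tilde e=e$ and $\Psi(e;[L])=\Psi_0(e)$. The result follows from (A2), (B1), (B2) and Markov's inequality, since $1/(2L)\le C\eta_0$. ∎

## Appendix C: Proofs of the Main Results

### C.1 Proof of Proposition 1

First replace $\hat W$ by a fixed set $W$, and call the resulting permutation probability $p_W$. Let $t(a)$ be the statistic that would have been observed had $a$ been the actual assignment.

Under $H_c$, each observed value $Y_i-cA_i$ lies between $Y_i(1)-c$ and $Y_i(0)$. Each observed score lies between $G_{ij}(0)$ and $G_{ij}(1)$. So, for every $a$, using the observed data in place of the data under $a$ raises the outcome contrast and lowers each score contrast. Thus $T_c(a)\ge t(a)$, with equality at $a=A$. It follows that $p_W\ge P_a\{t(a)\ge t(A)\}$, and so $P(p_W\le x)\le x$. This is the argument of [11].

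Next, direct expansion gives
$$Z_j(A)=\lambda_j+d_A\{(1-\pi)G_j(1)+\pi G_j(0)\},$$
where $\lambda_j=n^{-1/2}\pi(1-\pi)\sum_i\{G_{ij}(1)-G_{ij}(0)\}\ge0$. Let $W_0=\{j:\lambda_j\le2b\}$. By Lemma 1, with probability at least $1-1/(2L)$ we have $|Z_j(A)-\lambda_j|\le b$ for all $j$. On this event $W_0\subseteq\hat W$, and $Z_j(A)>b$ for $j\notin W_0$. Consequently
$$\Psi\{Z(A);\hat W\}=\Psi\{Z(A);W_0\},\qquad\Psi(\cdot\,;\hat W)\le\Psi(\cdot\,;W_0).\tag{C1}$$
On the same event, therefore, $p(c)\ge1/(2L)+p_{W_0}$. A union bound completes the proof. ∎

### C.2 Proof of Theorem 1

Put $y_{ij}=A_i\{G_{ij}(1)-G_{ij}(0)\}\in[0,1]$. Then
$$Z_j(a)=e_j(a)+d_a(y_j),\qquad d_A(y_j)=(1-\pi)\sqrt n\,\bar y_j .$$
Work on the event $\|e(A)\|_\infty\le b$, which has probability at least $1-1/(2L)$. On it,
$$V\subseteq\hat W,\qquad\bar y_j\le4b\sqrt n/n_0\quad\text{for all }j\in\hat W.\tag{C2}$$
Define $D(a)=\Psi\{Z(a);\hat W\}-\bar e(a)-\mu$. Since $\bar e(a)=d_a\{\bar G(0)\}$,
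$$T_c(a)=R_c(a)-\mu-D(a).$$

For the observed assignment, $Z_j(A)=e_j(A)$ on $V$. Hence $D(A)\le\Psi\{e(A);V\}-\bar e(A)-\mu$. By Lemmas 1 and 2, $D(A)\le t/2$ except with probability $C\eta/t$.

For a rerandomized assignment,
$$D(a)\ge\Psi\{e(a);[L]\}-\bar e(a)-\mu-B(a),\qquad B(a)=E_{\rm cell}\max_{r:\,J_r\in\hat W}|d_a(y_{J_r})|,$$
where an empty maximum is zero. Lemma 1, (A1) and (C2) give
$$E_aB(a)\le C(mb\sqrt n/n_0)^{1/2}\le C\eta .$$
Lemma 2 and Markov's inequality then give $P_a\{D(a)<-t/2\}\le C\eta/t$.

If $D(A)\le t/2$ and $D(a)\ge-t/2$, then $T_c(a)\ge T_c(A)$ implies $R_c(a)\ge R_c(A)-t$. None of the exceptional events depends on $c$, and $1/(2L)\le C\eta/t$. ∎

### C.3 Proof of Corollary 1

The conditions give $\eta\to0$. Apply Theorem 1 with $t=\sqrt\eta$. With $r=Y(0)-\bar G(0)$, we have $R_0(a)=d_a(r)+hn^{-1/2}d_a(A)$. The second term is $o_P(1)$ under rerandomization, and equals $h\pi(1-\pi)$ at $a=A$. By the finite-population central limit theorem for bounded values, $d_a(r)$ converges in law to $N\{0,\pi(1-\pi)\sigma_r^2\}$. The power bound follows. ∎

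### C.4 Proof of Theorem 2

*Gaussian approximation.* Condition on $A$, and on $V$ where present. Stack $Y$, the observed scores and the untreated scores into a vector of dimension $k=2L+1$. Let $\xi=(\xi_Y,\xi_G,e)$ be its centered contrast, with covariance $\Sigma$. Let $\xi^*=(\xi_Y^*,\xi_G^*,e^*)$ be its multiplier contrast, with conditional covariance $\hat\Sigma$.

Yurinskii's coupling [19] concerns a sum of independent centered vectors $\chi_i\in\mathbb R^k$. With $B_0=k\epsilon^{-3}\sum_iE\|\chi_i\|^3$, the sum can be coupled to a Gaussian vector of equal covariance so that their distance exceeds $3\epsilon$ with probability at most $CB_0(1+|\log B_0|/k)$. Here $\|\chi_i\|\le\sqrt{k/n}$, so $\epsilon=n^{-1/20}$ gives $B_0=O(n^{-1/10})$.

Also, by the Powers–Størmer inequality [20],
$$\|\hat\Sigma^{1/2}-\Sigma^{1/2}\|_F^2\le\operatorname{tr}|\hat\Sigma-\Sigma|=O_P(k^{3/2}n^{-1/2})=O_P(n^{-7/20}).$$
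So the law of $\xi$ is within Prokhorov distance $\epsilon_n=O(n^{-1/20})$ of $N(0,\Sigma)$. With probability tending to one, so is the conditional law of $\xi^*$. These bounds are uniform over the model.

*Part (a).* Define $W_0$ as in C.1, with $\lambda_j=EZ_j(A)\ge0$. By Hoeffding's inequality, (C1) holds with probability at least $1-1/(2L)$. Let $f(\xi)=\xi_Y-\Psi(\xi_G;W_0)$, which is 2-Lipschitz. Under (C1),
$$d_A(Y)-\sqrt n\,\pi(1-\pi)\,\mathrm{ATE}-\Psi\{Z(A);\hat W\}\le f(\xi),$$
and $\hat k$ is at least the conditional $1-\alpha$ quantile of $f(\xi^*)$.

Let $x_n$ be the $1-\alpha-\epsilon_n$ quantile of $f$ under $N(0,\Sigma)$. Then $\hat k\ge x_n-2\epsilon_n$ with probability tending to one. Eventually $1/\log n\ge4\epsilon_n$, so the noncoverage probability is at most $\alpha+2\epsilon_n+o(1)$.

*Part (b).* The last block of $N(0,\Sigma)$ has covariance $\pi(1-\pi)S$. It is $S$-regular, and its law does not involve $V$. Apply Lemma 2 to it, with centering constant $\mu$, and transfer the conclusion using the Lipschitz property:
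$$\Psi(e;V)=\bar e+\mu+o_P(1),\qquad\Psi(e^*;[L])=\bar e^*+\mu+o_P(1).$$
As in C.2, (C2) holds with probability tending to one. Hence $\Psi\{Z(A);\hat W\}\le\bar e+\mu+o_P(1)$.

For $j\in\hat W$, the variable $\xi^*_{G,j}-e^*_j=d^*(y_j)$ is conditionally normal with variance at most $\bar y_j\le4b\sqrt n/n_0$. Since $\eta_0\to0$ forces $m=o(\log n)$, (A1) gives
$$\Psi(\xi_G^*;\hat W)\ge\bar e^*+\mu-o_P(1).$$
The variable $\xi_Y^*-\bar e^*$ is conditionally normal with variance $\pi^2(1-\pi)^2\sigma^2+o_P(1)$. Therefore $\hat k\le z_\alpha\pi(1-\pi)\sigma-\mu+o_P(1)$. Substituting both bounds into $\hat\tau_\alpha$, the constant $\mu$ cancels and the claim follows. ∎

### C.5 Proof of Corollary 2

Put $g=\lceil\log\log\min(K,n)\rceil$ and $L=\min(\lfloor K/g\rfloor,\lfloor n^{1/10}\rfloor)$. Draw $L$ disjoint groups of $g$ outcomes at random, and let $\bar N_j$ be the mean of group $j$. On half of the control sample, regress $Y$ on $\bar N_j$ by least squares over nondecreasing $[0,1]$-valued functions. Use the fitted function as score $j$. Let $\Gamma$ be the empirical covariance of the scores on the other half, and take $m=\lceil\sqrt{\log_2L}\rceil$.

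Assumption 3 holds with $q=q_0^g$, so $\log(2/q)=O(\log\log L)$. Hoeffding's inequality gives $\rho=O_P(\sqrt{\log L/n'})$. Thus $\eta_0\to_P0$.

Each $\bar N_j(0)$ is within mean square $1/(4g)$ of the untreated panel mean, so it converges to $U$. Let $\theta'$ be a nondecreasing, Lipschitz, $[0,1]$-valued approximation to $\theta$ in $L^2(P_U)$. Nondecreasing $[0,1]$-valued functions lie in the closed convex hull of half-line indicators and constants. Least squares over this class therefore has expected excess risk $O(n'^{-1/2})$ under every distribution. Comparing with $\theta'(\bar N_j)$ and using condition 2,
$$\limsup E\{G_j(0)-\theta(U)\}^2\le E\{\theta'(U)-\theta(U)\}^2 .$$
The right side can be made arbitrarily small, and the left side is the same for all $j$. By convexity, $\bar G(0)\to\theta(U)$ in mean square. This gives the limit of $\sigma^2$. ∎

### C.6 Proof of Proposition 2

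*A common shift removes all gain.* Put $\Delta=h/(1+\sigma^2)$, and suppose $\delta_j\ge\Delta\nu$ for all $j$. Compare this alternative with the null that has $\tau=0$, effects $\delta_j-\Delta\nu$, and intercepts increased by $\pi\nu(h,\Delta,\dots,\Delta)$. The mean of participant $i$ differs between them by
$$(A_i-\pi)\nu\Delta\,(1+\sigma^2,1,\dots,1).$$
The last vector is the covariance of $(Y,N)$ with $Y$ within an arm. So the likelihood ratio is an increasing function of $d_A(Y)$. By the Neyman–Pearson lemma, every valid test has power at most $\beta_0$ at this alternative.

Now condition on $A$, $U$ and $Y$. Let $x_j$ be $\sqrt{n_1}$ times the treated mean of $N_{ij}-\gamma_j-U_i$. The $x_j$ are independent $N(\sqrt{n_1}\delta_j,1)$ variables. The control values and the treated deviations from their means are independent of the $x_j$, with laws free of $\delta$. The condition $\delta_j\ge\Delta\nu$ reads $\sqrt{n_1}\delta_j\ge D$, where $D=\Delta/\sqrt{1-\pi}$.

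*Part (a).* Put $t=2\sqrt{\log L}$. The ratio $\Phi(x-D)/\Phi(x)$ increases in $x$, and equals $e^{-O(t)}$ at $x=-t$. Eventually it therefore exceeds $2q$ on $[-t,\infty)$.

Give every invalid outcome the effect $\sqrt{n_1}\delta_j=M$, with $M$ large. Averaged over $V$, the $x_j$ are independent, with distribution function
$$q\Phi(x)+(1-q)\Phi(x-M)\le\Phi(x-D)\qquad\text{for }-t\le x\le M/2 .$$
Quantile coupling gives independent $x_j'\sim N(D,1)$ with $P(x_j<x_j')\le2L^{-2}$. Use the same remaining data under both laws. With probability at least $1-2/L$, every treated auxiliary value is then at least its counterpart under $\delta_j\equiv\Delta\nu$. A valid monotone test thus has power at most $\beta_0+2/L$.

*Part (b).* Put $M=\sqrt{\log L}$ and $k=\lceil8\log L\rceil$. Interpolate at the $k+1$ Chebyshev extrema $t_i$ of $[0,M]$. This gives coefficients $c_i$ with $f(-D)=\sum_ic_if(t_i)$ for every polynomial $f$ of degree at most $k$. They sum to one and alternate in sign. With $\mathcal T_k$ the Chebyshev polynomial,
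$$Q:=\sum_i|c_i|=\mathcal T_k(1+2D/M)\le e^{2k\sqrt{D/M}}=e^{O\{(\log L)^{3/4}\}}.$$

Separate the positive and negative coefficients and normalize. This yields probability measures $P_0,P_1$ with the same first $k$ moments. Both are supported on $[0,M]$, except that $P_1$ has mass $2/(Q+1)$ at $-D$. Eventually $q\le2/(Q+1)$. Mixing both measures with a point mass at zero then makes the mass at $-D$ exactly $q$.

Draw the values $\sqrt{n_1}\delta_j-D$ independently from $P_1$ or from $P_0$. Under $P_1$, Assumptions 2 and 3 hold. Under $P_0$, every valid test has power at most $\beta_0$. By the Hermite expansion and the Cauchy–Schwarz inequality, the two laws of $x_j$ are within total variation distance
$$\Big(\sum_{r>k}M^{2r}/r!\Big)^{1/2}\le\Big(\sum_{r>k}e^{-r}\Big)^{1/2}\le L^{-4}.$$
The two powers therefore differ by at most $L^{-3}$.

*Part (c).* The vector $e=d_A\{N(0)/2\}$ is centered Gaussian with variances at most $1/8$. Take $\Gamma=S=\operatorname{Cov}(e)$, and $m$ as in Corollary 1. Reject when
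$$d_A(Y)-2\Psi\{d_A(N/2);[L]\}$$
exceeds its $1-\alpha$ quantile at $\tau=0$, $\delta=0$. This test is monotone, and hence valid.

Let $\bar N(0)$ be the untreated panel mean. By Lemma 2, the statistic equals $d_A\{Y-\bar N(0)\}-2\mu+o_P(1)$ when $\delta=0$. Under Assumption 3 it is at least $d_A(Y)-2\Psi(e;V)$, which has the same expansion. Since $Y(0)-\bar N(0)$ has variance $\sigma^2+1/L$, the power bound follows. ∎
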